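\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\HP}{\hat P}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Probability measures and trivial bundles]
{Probability measures and trivial bundles over complete metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Probability measures, soft maps, Milyutin maps, trivial bundles}

\begin{abstract}
We determine all maps $f$ between completely metrizable spaces for which the induced map $\HP(f)$ of Radon probability measures is a trivial bundle. It is a trivial $\ell_2(\tau)$-bundle exactly when $f$ is an open surjection with non-compact fibers of weight $\tau$. It is a trivial Hilbert cube bundle exactly when $f$ is an open perfect surjection and some continuous function is Lipschitz on none of its fibers. This sharpens Valov's theorem that $\HP(f)$ is soft for every open surjection $f$.
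\end{abstract}
\maketitle

\section{Introduction}

All spaces below are metrizable, all maps are continuous, and \emph{complete} means completely metrizable. We write $\HP(X)$ for the space of Radon probability measures on $X$ with the weak topology, and identify $X$ with the closed set of Dirac measures. A map $f\colon X\to Y$ of non-empty spaces induces a map $\HP(f)\colon\HP(X)\to\HP(Y)$. We put $F_y=f^{-1}(y)$, $I=[0,1]$ and $Q=I^\omega$.

A map $p\colon E\to B$ is \emph{soft} if, for every map $T\to B$, each lift to $E$ defined on a closed subset of $T$ extends to a lift on $T$. It is a \emph{trivial $F$-bundle} if some homeomorphism $E\to B\times F$ turns $p$ into the projection.

Valov \cite[Theorem 1.1]{v} proved that $\HP(f)$ is soft for every open surjection $f$ of complete spaces. The compact and the separable cases are due to Fedorchuk and to Banakh and Radul \cite{br2}, and the openness of $\HP(f)$ to Bogachev and Kolesnikov \cite{bk}. We find exactly when ``soft'' can be replaced by ``trivial bundle''. No assumption is made on the weight or the dimension of the spaces.

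\begin{thm}\label{A}
Let $f\colon X\to Y$ be a map between complete spaces and $\tau$ an infinite cardinal. Then $\HP(f)$ is a trivial $\ell_2(\tau)$-bundle if and only if $f$ is an open surjection whose fibers are all non-compact and of weight $\tau$.
\end{thm}

Valov's theorem is used in the proof, and it is contained in the statement. Indeed, for any open surjection $f$ and large $\tau$, Theorem \ref{A} applies to $X\times\ell_2(\tau)\to Y$, and $\HP(f)$ is a fiberwise retract of the resulting bundle. When $Y$ is a point, Theorem \ref{A} is a result of Banakh and Radul \cite{br1}. To our recollection, \cite{br2} also has triviality results for separable spaces. We could not consult that paper and claim no priority for separable $X$ in Theorem \ref{A}.

Compact fibers behave differently. For open surjections of compacta with infinite fibers, Fedorchuk \cite{f} showed that $\HP(f)$ is a trivial $Q$-bundle if $X$ and $Y$ are finite-dimensional. Gutev \cite{g} needed only that $Y$ be countable-dimensional. Dranishnikov \cite{dr} showed that the assertion fails in general. The next theorem gives a necessary and sufficient condition.

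\begin{thm}\label{B}
Let $f\colon X\to Y$ be a map between complete spaces and $d$ any compatible metric on $X$. The following are equivalent:
\begin{enumerate}
\item $\HP(f)$ is a trivial $Q$-bundle;
\item the restriction $\HP(f)^{-1}(Y)\to Y$ is a trivial $Q$-bundle;
\item $f$ is an open perfect surjection, and for every map $\e\colon Y\to(0,\infty)$ there are disjoint open sets $U,U'\subset X$ such that each $F_y$ contains points $x\in U$ and $x'\in U'$ with $d(x,x')<\e(y)$;
\item $f$ is an open perfect surjection, and some map $\psi\colon X\to\R$ is Lipschitz on no fiber of $f$.
\end{enumerate}
\end{thm}

Conditions (3) and (4) are small-scale versions of the Bula property and of the existence of a function that is constant on no fiber; see \cite{gv2} for these notions. Together the two theorems give a full list.

\begin{cor}\label{C}
For a map $f\colon X\to Y$ of complete spaces, $\HP(f)$ is a trivial bundle, with some fiber, if and only if one of the following holds:
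\begin{enumerate}
\item $f$ is an open surjection with non-compact fibers of equal weight;
\item $f$ satisfies condition $(4)$ of Theorem \ref{B};
\item $f$ is a homeomorphism, or $X$ is finite and $Y$ is a point.
\end{enumerate}
\end{cor}

Countable-dimensional spaces are $C$-spaces, so our last corollary includes the theorems of Fedorchuk and Gutev just quoted.

\begin{cor}\label{D}
If $f\colon X\to Y$ is an open perfect surjection of complete spaces with infinite fibers and $Y$ is a $C$-space, then $\HP(f)$ is a trivial $Q$-bundle.
\end{cor}

General criteria for triviality were given by Toru\'nczyk and West \cite{tw} and Chigogidze \cite{chi}. Our bases need not be separable or locally compact, so we prove the criteria we use. Lemma \ref{factor} adapts Toru\'nczyk's factor theorem \cite{t1}, and Section 3 follows the outline of his shrinking argument \cite{t2}. Section 4 uses continuous fields of Hilbert spaces \cite{dd}, the Hopf construction, and Dold's covering homotopy argument \cite{do}.

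\section{Preliminaries}

This section fixes the terminology and shows that soft maps become trivial after multiplication by a Hilbert space.

A \emph{gauge} is a positive continuous function. A gauge on a metric space is \emph{tame} if it is $\frac18$-Lipschitz and at most $\frac18$. Every function that is locally bounded below by positive constants majorizes a tame gauge.

Let $(E,\varrho)$ be a complete metric space, with open balls $O(e,r)$. A map $v'$ into $E$ is \emph{$\e$-close} to $v$ if $\varrho(v',v)\le\e\circ v$. For tame $\e$ this gives
\begin{equation}\label{stable}
v'^{-1}\big(O(e,\e(e))\big)\subset v^{-1}\big(O(e,3\e(e))\big),\qquad e\in E.
\end{equation}
If $\e_n$ are tame, $\e_{n+1}\le\e_n/4$ and $v_{n+1}$ is $\e_n/2$-close to $v_n$, then $\e_{n+1}\circ v_{n+1}\le\frac12\e_n\circ v_n$. Hence
\begin{equation}\label{limit}
\text{$v_n$ converges uniformly to a map that is $\e_n$-close to each $v_n$.}
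\end{equation}
We call $v$ a \emph{$\U$-map} if every point of $E$ has a neighborhood whose preimage lies in a member of the cover $\U$. By \eqref{stable}, all maps close enough to a $\U$-map are $\U$-maps.

A map or homotopy \emph{over $B$} is one that commutes with the given maps to $B$. Compositions, pull-backs and fiberwise retracts of soft maps are soft. If $M\to B$ is soft and $N$ is a fiberwise retract of an open subset of $M$, then Borsuk's argument gives the homotopy extension property for maps into $N$ over $B$. Consequently, $N\to B$ is soft if $N$ is also contractible over $B$ to a section.

Extension problems are \emph{local} in the following sense. If arbitrary data on closed subsets can be extended over each member of a locally finite closed cover, then they can be extended globally: well-order the cover and extend over one member at a time. In particular, softness is local on the base.

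Let $H=\ell_2(\tau)$, with closed unit ball $D$ and unit sphere $S$. We use three classical facts \cite{t2,s}. Every infinite-dimensional Fr\'echet space of density $\tau$ is homeomorphic to $H$. So are $D$ and $S$. Homeomorphisms between $Z$-sets of $H$ extend to $H$. Hence there is a homeomorphism $D\to D\times H$ sending each $s\in S$ to $(s,0)$.

For a compatible metric $d\le1$ on $X$, the Kantorovich metric
$$\hat d(\mu,\nu)=\sup\{\mu(\phi)-\nu(\phi):\phi\text{ is $1$-Lipschitz}\}\le 1$$
is compatible, and it is complete if $d$ is \cite[\S4]{b2}. It comes from a norm. Every map $\lambda\colon T\to\HP(X)$ extends to a map $\bar\lambda\colon\HP(T)\to\HP(X)$ by $\bar\lambda(m)=\int\lambda\,dm$ \cite[\S3]{b2}. A measure is \emph{carried} by any set of full measure. A \emph{choice map} for $f$ is a map $\lambda\colon Y\to\HP(X)$ with $\lambda(y)$ carried by $F_y$; then $\bar\lambda$ is a section of $\HP(f)$.

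If $\HP(f)^{-1}(Y)\to Y$ is soft, then $f$ is an open surjection. Indeed, given $x$ in an open set $U$, take a choice map with $\lambda(f(x))=\delta_x$. Then $\lambda(y)(U)>0$ for all $y$ near $f(x)$.

\begin{lem}\label{tight}
Let $X$ be complete, $\K\subset\HP(X)$ compact and $c>0$. There is a compact $\K'\subset\HP(X)$ such that, whenever $c\bar\lambda(m)\le\mu\in\K$, we have $m(\lambda^{-1}(\K'))>0$. In particular, $c\nu\le\mu\in\K$ implies $\nu\in\K'$.
\end{lem}

\begin{proof}
By Prokhorov's theorem there are compact sets $C_i$, $i\ge1$, with $\mu(X\setminus C_i)\le c4^{-i}/2$ for $\mu\in\K$. The set $\K'=\{\nu:\nu(X\setminus C_i)\le2^{-i}\text{ for all }i\}$ is compact. Chebyshev's inequality gives $m(\lambda^{-1}(\K'))\ge\frac12$.
\end{proof}

\begin{lem}\label{choice}
Let $f\colon X\to Y$ be an open surjection of complete spaces and $G\subset X$ an open set with $f(G)=Y$. There are a set $C\subset G$, closed in $X$ and with $f|C$ perfect, and a choice map whose values are carried by $C$.
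\end{lem}

\begin{proof}
As in \cite{v}, take a perfect map $g\colon Z\to Y$ with $\dim Z=0$ that has a choice map $g^*$ \cite{ch}. Michael's zero-dimensional selection theorem \cite{m2} gives $h\colon Z\to G$ with $fh=g$. Put $C=h(Z)$ and take $\HP(h)\circ g^*$.
\end{proof}

\begin{lem}\label{embed}
Let $p\colon N\to B$ be an open map with $N$ complete and with fibers of weight at most $\tau$. Then $N$ has a closed embedding into $B\times H$ over $B$.
\end{lem}

\begin{proof}
Let $\bigcup\U_n$ and $\bigcup\mathcal V_m$ be bases of $N$ and $B$, where $\U_n$ and $\mathcal V_m$ are discrete families of non-empty sets. For $V\in\mathcal V_m$, at most $\tau$ sets $U\in\U_n$ satisfy $V\subset p(U)$. Assign to them distinct vectors $e_{U,V}$ of the standard basis of $H$.

The corresponding sets $U\cap p^{-1}(V)$ form a discrete family. On each of them let $g_{nm}(x)=\operatorname{dist}\big(x,N\setminus(U\cap p^{-1}(V))\big)e_{U,V}$, with the distance truncated at $1$. Put $g_{nm}=0$ elsewhere. Then $U\cap p^{-1}(V)$ is defined by the conditions $p(x)\in V$ and $\langle g_{nm}(x),e_{U,V}\rangle>0$. Since $p$ is open, these sets form a base of $N$. So $p$ and the $g_{nm}$ embed $N$ in $B\times H^\omega$. The image is a $G_\delta$-set, and it becomes closed after countably many real coordinates are added.
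\end{proof}

\begin{lem}\label{factor}
Let $p\colon N\to B$ be soft, with $N$ complete and with fibers of weight at most $\tau$. Then $N\times H\to B$ is a trivial $H$-bundle.
\end{lem}

\begin{proof}
Regard $N$ as a closed subset of $W=B\times H$ with the sum metric, and let $r\colon W\to N$ be a retraction over $B$. Linear operations are performed in the fibers of $W$. Put $\e_0=1$ and choose tame gauges $\e_{k+1}\le\e_k/8$ on $N$ such that
$$\|w-c\|\le\e_{k+1}(c)\quad\Longrightarrow\quad\|r(w)-c\|\le\e_k(c)/8.$$
For $c\in N$ let $\Lambda_c$ be the radial homeomorphism of $H$ that changes the radius $2^{-k}$ to $\e_k(c)$, is linear between these radii, and is the identity outside $D$. Both $\Lambda_c(x)$ and $\Lambda_c^{-1}(x)$ are jointly continuous.

Let $G$ be the Banach space of sequences $x=(x_n)_{n\ge1}$ in $H$ with $2^n\|x_n\|\to0$, normed by $\sup2^n\|x_n\|$. For $(c,x)\in N\times G$ put
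$$w_n=c+\Lambda_c(x_n),\qquad c_n=r(w_n),\qquad y_n=\Lambda_{c_n}^{-1}(w_{n+1}-c_n).$$
It suffices to show that $(c,x)\mapsto(w_1,y)$ is a homeomorphism of $N\times G$ onto $W\times G$.

Suppose $\|x_n\|\le2^{-n-j}$ for $n\ge n_0$, where $j\ge1$. For such $n$, both $c_n$ and $w_{n+1}$ are within $\e_{n+j-1}(c)/8$ of $c$. Thus $\|w_{n+1}-c_n\|\le\e_{n+j-1}(c_n)$, that is, $\|y_n\|\le2^{1-n-j}$.

Conversely, given $(w_1,y)$, define $c_n=r(w_n)$ and $w_{n+1}=c_n+\Lambda_{c_n}(y_n)$. Suppose $\|y_n\|\le2^{-n-j}$ for $n\ge n_0$, and put $a_n=\e_{n+j-1}(c_n)\le8^{-n}$. For $n\ge n_0$, both $w_{n+1}$ and $c_{n+1}$ are within $a_n/8$ of $c_n$, and $a_{n+1}\le a_n/2$. So $c_n$ converges to some $c\in N$, with $\|c-c_n\|\le a_n/4$. Hence $\|w_{n+1}-c\|\le3a_n/8\le\e_{n+j-1}(c)$. The vectors $x_n=\Lambda_c^{-1}(w_n-c)$ therefore satisfy $\|x_{n+1}\|\le2^{1-n-j}$ for $n\ge n_0$.

The two constructions are mutually inverse. A sequence in $G$ converges exactly when it converges coordinatewise and its tails satisfy the above bounds uniformly, for every $j$. So the same estimates show that both constructions are continuous.
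\end{proof}

\section{Hilbert space bundles}

Here we prove Theorem \ref{A}. In the three lemmas, $f$ is an open surjection of complete spaces with non-compact fibers of weight $\tau$. Put $E=\HP(X)$, $B=\HP(Y)$, $p=\HP(f)$ and $\varrho=\hat d$, where $d\le1$ is complete. The map $p$ is soft by \cite{v}. Supports of measures are separable, so Lemma \ref{embed}, applied to $f$, shows that the fibers of $p$ have weight at most $\tau$.

Call a family $(\sigma_\alpha)$ of choice maps \emph{escaping} if each compact subset of $E$ meets $\sigma_\alpha(Y)$ for only finitely many $\alpha$. By Lemma \ref{tight}, for compact $\K\subset E$ and $c>0$,
\begin{equation}\label{esc}
\{\alpha: c\bar\sigma_\alpha(b)\le e\text{ for some }b\in B,\ e\in\K\}\ \text{ is then finite.}
\end{equation}

\begin{lem}\label{data}
There is an escaping family indexed by $\tau$. There are also an escaping sequence $(\sigma_n)$, maps $\kappa_n\colon X\to E$ and closed sets $P_1\subset P_2\subset\cdots\subset X$ such that:
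\begin{enumerate}
\item $f(X\setminus P_n)=Y$, and $P_n$ carries all values of $\sigma_n$ and $\kappa_n$;
\item $\kappa_n(x)$ is carried by $F_{f(x)}$ and tends to $\delta_x$, for each $x\in X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let first $\tau=\omega$, and regard $X$ as a closed subset of $Y\times\R^\omega$. For each $O$ in a countable base of $\R^\omega$, put $X_O=X\cap(Y\times O)$ and write $f(X_O)$ as a countable union of closed sets $Y'$. Apply Lemma \ref{choice} to all the sets $X_O\cup f^{-1}(Y\setminus Y')$. This gives choice maps $\lambda_i$ and sets $C_i$ such that each $\delta_x$ is in the closure of $\{\lambda_i(f(x)):i\ge1\}$. Put $P_n=C_1\cup\dots\cup C_n$. It meets each fiber in a compact set, so $f(X\setminus P_n)=Y$.

Let $g_k(x)=|x_k|/(1+|x_k|)$, where $x_k$ is the $k$-th real coordinate of $x$. Combining $\lambda_1,\dots,\lambda_n$ by partitions of unity on $X$ and on $Y$, we obtain maps $\kappa_n$ and choice maps $\sigma_{k,n}$ with
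\begin{align*}
\varrho(\kappa_n(x),\delta_x)&\le\min_{i\le n}\varrho(\lambda_i(f(x)),\delta_x)+1/n,\\
\sigma_{k,n}(y)(g_k)&\ge\max_{i\le n}\lambda_i(y)(g_k)-1/n.
\end{align*}
Put $\sigma_n=\sum_{k\ge1}2^{-k}\sigma_{k,n}$. Suppose that $\sigma_n(y_n)$ converges along a subsequence. Along it, $y_n$ tends to some $y$. As $F_y$ is not compact, $\sup g_k(F_y)=1$ for some $k$, and so $\sigma_{k,n}(y_n)(g_k)\to1$. But by Lemma \ref{tight} these measures lie in a compact set, on which $\nu\mapsto\nu(g_k)$ has maximum less than $1$. Thus $(\sigma_n)$ is escaping.

Let now $\tau>\omega$, and let $\theta\le\tau$ be a cardinal of uncountable cofinality. Each $F_y$ contains $\theta$ points whose mutual distances are bounded away from zero. Small balls about them form a discrete family. Since $Y$ is first countable, $\theta$ of these balls have images containing a common neighborhood of $y$. So there is a locally finite open cover of $Y$, and for each member $V$ a discrete open family $(O_{V,\alpha})_{\alpha<\theta}$ in $X$ with $V\subset f(O_{V,\alpha})$. The open sets $G_\alpha=\bigcup_V(O_{V,\alpha}\cap f^{-1}(V))$ form a locally finite family, and $f(G_\alpha)=Y$. Choice maps carried by them form an escaping family, by Prokhorov's theorem.

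Select countably many of these sets, $G_n$, and take $\sigma_n$ and $C_n\subset G_n$ from Lemma \ref{choice}. With $A_n=\bigcup_{k>n}G_k$ and $\phi_n(x)=\min\{1,n\,d(x,A_n)\}$, put
$$P_n=(X\setminus A_n)\cup\bigcup_{i\le n}C_i,\qquad \kappa_n(x)=\phi_n(x)\delta_x+(1-\phi_n(x))\sigma_1(f(x)).$$
Local finiteness gives (1) and (2).

Finally, write $\tau=\sup_n\theta_n$, where the $\theta_n$ have uncountable cofinality and need not be distinct. Take escaping families $(\sigma'_{n,\alpha})_{\alpha<\theta_n}$. By Lemma \ref{tight}, the maps $\frac12(\sigma_n+\sigma'_{n,\alpha})$ form an escaping family of size $\tau$.
\end{proof}

Take choice maps $\gamma_n$ carried by $X\setminus P_n$, and put $\gamma=\sum2^{-n}\bar\gamma_n$. This is a section of $p$. The sets $\Gamma_n=\{e\in E:e\ge\gamma(p(e))/n\}$ are closed. No measure in $\Gamma=\bigcup\Gamma_n$ is carried by any $P_k$.

\begin{lem}\label{univ}
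Let $Z=B\times H$. For every map $v\colon Z\to E$ over $B$ and every tame gauge $\e$, some closed embedding $Z\to E$ over $B$ is $\e$-close to $v$ and misses $\Gamma$.
\end{lem}

\begin{proof}
All maps between $Z$ and $E$ are over $B$. Call a set of maps $Z\to E$ \emph{large} if every map is approximated arbitrarily closely by maps $v'$ that belong to the set together with all maps close enough to $v'$. By \eqref{limit}, every map is approximated by members of any countable intersection of large sets.

Let $\U_n$ consist of the products of $B$ with the open $1/n$-balls of $H$. A map that is a $\U_n$-map for all $n$ is a closed embedding. So the lemma follows from Claims 1 and 3.

\smallskip
\textit{Claim 1. The maps missing $\Gamma_n$ form a large set.}

By dominated convergence, $\bar\kappa_k(e)\to e$ for each $e\in E$. Take a locally finite partition of unity $(\chi_k)$ subordinate to the sets $\{e:\varrho(\bar\kappa_k(e),e)<\e(e)\}$. Take a map $t\colon E\to[1,\infty)$ with $t(e)\ge k$ whenever $\chi_k(e)>0$. Define $\sigma_t$ for real $t$ by linear interpolation, and put
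$$u(e)=(1-\e(e))\sum_k\chi_k(e)\bar\kappa_k(e)+\e(e)\bar\sigma_{t(e)}(p(e)).$$
Then $u$ is $2\e$-close to the identity. Suppose $u(e_i)\to e$. Since $\e(e_i)\ge\e(u(e_i))/2$, the numbers $\e(e_i)$ are bounded away from zero. So $t(e_i)$ is bounded, by \eqref{esc}. Hence one set $P_k$ carries all $u(e_i)$, and also $e$. Thus $\overline{u(E)}\cap\Gamma=\varnothing$, and we take $v'=uv$.

\smallskip
\textit{Claim 2. For disjoint closed sets $A,A'\subset Z$, the maps under which the images of $A$ and $A'$ have disjoint closures form a large set.}

These are the $\{Z\setminus A,Z\setminus A'\}$-maps, so only the approximation needs proof. Let $\phi\colon Z\to I$ equal $0$ on $A$ and $1$ on $A'$. Put $c=\phi\cdot(\e\circ uv)$ and $v'=(1-c)uv+c\,\gamma pv$. Then $v'(A)\subset u(E)$. Also $v'(A')$ lies in $\{e:e\ge\frac12\e(e)\gamma(p(e))\}$, a closed subset of $E$ contained in $\Gamma$.

\smallskip
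\textit{Claim 3. The $\U_n$-maps form a large set.}

Let $(\sigma_\alpha)_{\alpha<\tau}$ be escaping. For each $k$ take a locally finite partition of unity $(\chi^k_\alpha)_{\alpha<\tau}$ on $H$ with supports of diameter less than $1/k$. Put
$$j(b,h)=\sum_{k\ge1}2^{-k}\sum_\alpha\chi^k_\alpha(h)\bar\sigma_\alpha(b).$$
Let $\K\subset E$ be compact. By Lemma \ref{tight} and \eqref{esc}, for each $k$ the projection of $j^{-1}(\K)$ to $H$ is covered by finitely many supports of the $\chi^k_\alpha$. Hence $j^{-1}(\K)$ is compact. The map $v_1=(1-\e\circ v)v+(\e\circ v)j$ satisfies $v_1\ge\frac12(\e\circ v_1)j$, so it is perfect by Lemma \ref{tight}. We may therefore assume that $v$ is perfect.

Put $Z_\alpha=B\times\operatorname{supp}\chi_\alpha^{2n}$. The family $(v(Z_\alpha))$ is locally finite. Take an open cover $\bigcup\mathcal W_m$ of $E$, with each $\mathcal W_m$ discrete, such that each member $W$ meets only finitely many $v(Z_\alpha)$. List the disjoint pairs among these $Z_\alpha$ as $(Z_{W,i},Z'_{W,i})$, $i\le k(W)$. Put
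$$A_{m,i}=\bigcup\{v^{-1}(\overline W)\cap Z_{W,i}:W\in\mathcal W_m,\ k(W)\ge i\},$$
and define $A'_{m,i}$ likewise. These two sets are closed and disjoint.

Choose $v'$ as in Claim 2 for all pairs $(A_{m,i},A'_{m,i})$ at once. By \eqref{stable} it can be taken so close to $v$ that each $e\in E$ has a neighborhood $O$ with $v'^{-1}(O)\subset v^{-1}(W)$ for some $W$. After $k(W)$ shrinkings of $O$, the set $v'^{-1}(O)$ meets no two disjoint sets $Z_\alpha$. So $v'$ is a $\U_n$-map.
\end{proof}

\begin{lem}\label{shrink}
Let $\pi\colon M\to E$ be a trivial $H$-bundle, $\U$ an open cover of $M$, and $\e$ a tame gauge on $E$. There is a $\U$-map $q'\colon M\to E$ over $B$, $3\e$-close to $\pi$, such that for every small enough tame gauge $\delta$ both projections of
$$N=\{(m,e)\in M\times_BE:\varrho(q'(m),e)<\delta(e)\}$$
are soft.
\end{lem}

\begin{proof}
We may take $M=E\times D$ with the sum metric. Decreasing $\e$, assume that the ball of radius $9\e(e)$ about each point $(e,0)$ lies in a member of $\U$.

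\smallskip
\textit{Step 1. A map that is one-to-one over the image of $E\times S$.}
Put $Z=E\times S$. By Lemmas \ref{factor} and \ref{univ}, there is a closed embedding $v\colon Z\to E$ over $B$ that misses $\Gamma$ and satisfies $\varrho(v(e,s),e)<\e(e)$. Let
$$R=\{(e,e')\in E\times_BE:\varrho(e,e')<\e(e)\}.$$
Since $\e$ is Lipschitz with constant less than $1$, moving either coordinate linearly to the other keeps a point in $R$. So both projections $R\to E$ are soft. Lemma \ref{factor} gives homeomorphisms
$$E\times D\times H\longleftarrow R\times D\times H\longrightarrow E\times H.$$
The left one is over $(e,e',x)\mapsto(e,x)$, and the right one is over $(e,e',x)\mapsto e'$. Compose them with translations of $H$, extended by Dugundji's theorem from the closed sets $Z$ and $v(Z)$. We can thus arrange that, for $z=(e,s)\in Z$, they send $(e,v(z),s,0)$ to $(z,0)$ and to $(v(z),0)$.

Now use the homeomorphism $D\to D\times H$ of Section 2, and rescale $H$ radially. We get a homeomorphism over $B$
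$$\Phi\colon M\to T=\{(e,h)\in E\times H:\|h\|<\e(e)\}$$
whose first coordinate is $\e$-close to $\pi$, with $\Phi(z)=(v(z),0)$ on $Z$. Put
$$J(e,h)=(1-\|h\|)e+\|h\|\gamma(p(e)),\qquad q=J\Phi.$$
The map $q$ is onto, is $3\e$-close to $\pi$, and extends $v$. If $J(e_i,h_i)\to v(z)$, then $h_i\to0$ because $v(z)\notin\Gamma$, and so $e_i\to v(z)$. Thus
\begin{equation}\label{P}
q(m_i)\to v(z)\quad\Longrightarrow\quad m_i\to z.
\end{equation}

\smallskip
\textit{Step 2. Radial shrinking.}
For $z=(e,s)\in Z$ and $t\in I$ write $[z,t]=(e,(1-t)s)$. Take a tame gauge $\eta$ on $Z$ such that the ball of radius $6\eta(z)$ about each $[z,t]$ lies in a member of $\U$.

Put $t_0=\eta^2$. Using \eqref{P}, choose alternately open sets $O_i\supset v(Z)$ and gauges $t_{i+1}\le t_i/2$ on $Z$, for $i\ge0$, such that
$$\overline{O_{i+1}}\subset O_i,\qquad L_{i+1}\subset q^{-1}(O_i)\subset L_i,\quad\text{where }L_i=\{[z,t]:t<t_i(z)\}.$$
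By \eqref{P} we may also require that $O_0$ be covered by open sets $W$ with
\begin{equation}\label{small}
[z,t],[z',t']\in q^{-1}(W)\quad\Longrightarrow\quad\operatorname{dist}(z,z')<\eta(z)^2.
\end{equation}
As $q$ is onto, $\bigcap O_i=v(Z)$.

Let $a(z,t)$ equal $0$ for $t\ge t_2(z)$, equal $i-2$ at $t=t_i(z)$ for $i\ge2$, and be linear in between. Put $a(z,0)=\infty$ and
$$r(z,t)=\min\Big\{1,\frac{1-t}{1-t_2(z)}\Big\}\Big(1-(1-\e(e))\exp\big(-\eta(z)a(z,t)\big)\Big).$$
This function is continuous and decreases strictly in $t$ from $1$ to $0$. So $k[z,t]=(e,r(z,t)s)$ defines a homeomorphism $k$ of $M$ over $E$. We show that $q'=qk^{-1}$ is a $\U$-map near each $e^*\in E$. For $e^*\in v(Z)$ this follows from \eqref{P}.

Let $e^*\notin O_0$, and put $W=O(e^*,\e(e^*))\setminus\overline{O_1}$. Then $q^{-1}(W)$ misses $L_2$. On this set $\varrho(e,e^*)<7\e(e^*)$ and $r\le\e(e)\le2\e(e^*)$. So $k(q^{-1}(W))$ lies in the ball of radius $9\e(e^*)$ about $(e^*,0)$.

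Otherwise $e^*\in O_i\setminus\overline{O_{i+2}}$ for some $i$. Inside this set take a neighborhood $W$ of $e^*$ satisfying \eqref{small}. Then $q^{-1}(W)\subset L_i\setminus L_{i+3}$. Take two points of $q^{-1}(W)$ and mark the values at the second by primes. We have $|a-a'|\le3$ and $|\eta-\eta'|\le\eta^2/8$, whence
$$|\exp(-\eta a)-\exp(-\eta'a')|\le3\eta+\frac{|\eta-\eta'|}{\min\{\eta,\eta'\}}\le4\eta.$$
The first factors of $r$ and $r'$ differ by at most $2\eta^2$, and the values of $\e$ by at most $\eta^2$. So $|r-r'|\le5\eta$, and the images of the two points under $k$ are less than $6\eta$ apart. Hence $k(q^{-1}(W))$ lies in a member of $\U$.

\smallskip
\textit{Step 3. Softness.}
Let $\delta\le\e$ be tame. Identify $M$ with $T$ by $\Phi k^{-1}$, so that $q'=J$. The set $N$ is open in $T\times_BE$, which is soft over both factors. It suffices to contract $N$ to a section over each factor.

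Let $((e',h),e)\in N$. Over $T$, move $e$ linearly to $J(e',h)$. Over $E$, put $t=\|h\|$ and
$$e_c=\frac{(1-c)e+c(1-t)e'}{1-ct},\qquad c\in I.$$
From $\varrho(e,e')<\e(e)+\e(e')$ we get $\varrho(e,e')\le3\e(e')$. Thus $\varrho(e_c,e')\le6(1-c)\e(e')$, and so $\e(e_c)>ct$. Therefore $(e_c,ch)\in T$. Moreover $J(e_c,ch)=(1-c)e+cJ(e',h)$. So $((e_c,ch),e)$ is a path in $N$ from $((e,0),e)$ to the given point.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{A}.}
If $\HP(f)$ is a trivial $H$-bundle, then $f$ is an open surjection, as noted in Section 2. Each $\HP(F_y)$ is homeomorphic to $H$, so $F_y$ is non-compact and has weight $\tau$.

For the converse we construct spaces $M_n$ with fixed complete metrics, tame gauges $\e_n$ on $E$, and trivial $H$-bundles $q_n\colon M_n\to E$ and $\pi_n\colon M_{n+1}\to M_n$ over $B$. Start with $M_0=E\times H$ and $\e_0=\frac18$.

Given $q_n$ and $\e_n$, let $\U$ be an open cover of $M_n$ whose members project to sets of diameter less than $2^{-n}$ in $M_0,\dots,M_n$. Apply Lemma \ref{shrink} to $q_n$ and put $M_{n+1}=N\times H$. By Lemma \ref{factor}, its projections $\pi_n$ and $q_{n+1}$ are trivial $H$-bundles. If $\e$ and $\delta$ are small enough, then $q_{n+1}$ is $\e_n/2$-close to $q_n\pi_n$. Also, since $q'$ is a $\U$-map, for small $\delta$ there is a tame $\e_{n+1}\le\e_n/4$ such that each set $\pi_nq_{n+1}^{-1}\big(O(e,3\e_{n+1}(e))\big)$ lies in a member of $\U$.

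Regard the $q_n$ as maps on $M_\infty=\varprojlim M_n$. By \eqref{limit} they converge uniformly to a map $q$ over $B$. Its image is dense because each $q_n$ is onto. If $q(m_i)$ converges, then by \eqref{stable} the projections of $m_i$ to each $M_n$ form a Cauchy sequence. So $q$ is a closed embedding, and hence a homeomorphism. Finally, $M_\infty\cong E\times H^\omega\cong B\times H$ over $B$ by Lemma \ref{factor}. \qed

\section{Hilbert cube bundles}

This section contains the proofs of Theorem \ref{B} and of both corollaries.

A \emph{field} over $B$ is a set $V\subset B\times L$, with $L$ a real Hilbert space, whose fibers $V_b$ are closed linear subspaces depending lower semicontinuously on $b$. The map $V\to B$ is soft by Michael's theorem \cite{m1}. So the unit sphere bundle $S(V)$ has the homotopy extension property over $B$. If $s$ is a section of $S(V)$, then $s^\perp$ is a field and $V\cong s^\perp\oplus\R$.

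Call $V$ \emph{flexible} if $S(V)\to B$ is soft. This is equivalent to the existence of a nowhere zero map $\Phi\colon V\to V$ over $B$ at bounded distance from the identity. Indeed, softness gives a retraction of the unit balls onto the unit spheres, which we extend by the identity. Conversely, a linear cut-off makes $\Phi$ the identity outside a ball of constant radius; after rescaling, $\Phi/\|\Phi\|$ retracts $V$ onto $S(V)$. In particular, if $V$ is flexible, so is every field $V\oplus V'$. The key point is a partial converse.

\begin{lem}\label{cancel}
If $V\oplus\R$ is flexible and $\dim V_b\ge3$ for all $b$, then $V$ is flexible.
\end{lem}

\begin{proof}
The assertion is local, so assume $V=W\oplus\R$ and $W=W'\oplus\R^2$. All maps and homotopies are over $B$. By stereographic projection, $A=S(V)$ is $W\cup\{\infty\}$. Let $\iota(w)=w/\|w\|^2$ be the inversion of $A$.

The field $W\oplus W\cong(V\oplus\R)\oplus W'$ is flexible. Take a nowhere zero self-map $\Phi$ of it that is the identity outside a ball, and extend $\Phi$ by the identity to $A\times_BA$. The map $(x,u)\mapsto\iota(\iota x+\iota u)$ is continuous off $(0,0)$. Composing it with $\Phi$ gives
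$$m\colon A\times_BA\to A,\qquad m(x,\infty)=m(\infty,x)=x.$$
Given $x\colon T\to A$, a \emph{link} on $T$ consists of maps $u_-,u_+\colon T\to A$ and a homotopy $\ell$ from $m(x,u_-)$ to $u_+$.

\smallskip
\textit{Claim 1. A link on a closed set $T_0\subset T$ extends to $T$, and the extension of either $u_-$ or $u_+$ may be prescribed.}

For $u_-$ this is the homotopy extension property. Let $u_+$ be prescribed. The complements in $A$ of $0$ and of a unit section of $W$ cover $A$, and each contracts to $\infty$. By locality we may assume that $x$ takes values in one of them. Then there are paths $c(x,u)$ from $u$ to $m(x,u)$, continuous in $(x,u)$.

On $T_0$ the concatenation $c(x,u_-)\cdot\ell$ ends at $u_+$. Extend it to a homotopy $k$ on $T$ ending at $u_+$, and let $u_-$ be the initial map of $k$. The homotopy $c(x,u_-)^{-1}\cdot k$ joins $m(x,u_-)$ to $u_+$. On $T_0$ it is homotopic to $\ell$ with fixed ends. Homotopy extension for the pair $(T\times I,\,T_0\times I\cup T\times\partial I)$ now gives the required extension of $\ell$.

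\smallskip
Write the points of $\Sigma=S(V\oplus\R)$ as $(\sqrt{1-t^2}\,x,t)$ with $x\in A$. Let $\Sigma_-=\{t\le\frac12\}$ and $\Sigma_+=\{t\ge-\frac12\}$. A \emph{marking} of a map $g$ into $\Sigma$ consists of maps $u_\pm\colon g^{-1}(\Sigma_\pm)\to A$ and a homotopy making them a link on $g^{-1}(\Sigma_-\cap\Sigma_+)$, with respect to the coordinate $x$ of $g$.

\smallskip
\textit{Claim 2. Let $g\colon T\times I\to\Sigma$ be a homotopy and $T_0\subset T$ closed. Every marking on $T\times\{0\}\cup T_0\times I$ extends to $T\times I$.}

By locality in $T$, we may assume that $I$ is divided into intervals $I_j$ with each $g(T\times I_j)$ contained in $\Sigma_-$ or in $\Sigma_+$. Treat these intervals in order. On each, extend $u_-$, respectively $u_+$, by homotopy extension, and then apply Claim 1.

\smallskip
Now let $T=A\times I$ and $T_0=A\times\partial I$. Since $\Sigma\to B$ is soft, there is a continuous family of paths $g(a,r,\cdot)$ from the south pole to the north pole which is the meridian through $a$ for $r=0$ and the meridian through $\infty$ for $r=1$. Mark $T\times\{0\}$ by $u_-=\infty$. Mark the meridian through $x$ by $u_-=\infty$, $u_+=x$ and the constant homotopy. Extend this marking by Claim 2.

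Then $u_+$ on $T\times\{1\}$ is a homotopy from the identity of $A$ to the section $\infty$. Hence $A\to B$ is soft.
\end{proof}

The next lemma is a fibered form of Keller's theorem. The equivalence of (a) and (b) is a convex version of the criterion in \cite{tw}.

\begin{lem}\label{keller}
Let $B$ be complete, $L$ a Hilbert space and $K\subset B\times L$. Suppose that $K\to B$ is soft and perfect, with convex fibers $K_b$. Let $V$ be the field of closed linear spans of the sets $K_b-K_b$. The following are equivalent:
\begin{enumerate}
\item[(a)] $K\to B$ is a trivial $Q$-bundle;
\item[(b)] there are homotopies $u_s,v_s\colon K\to K$ over $B$, $s\in I$, with $u_0=v_0=\operatorname{id}$ and $u_s(K)\cap v_s(K)=\varnothing$ for $s>0$;
\item[(c)] $V$ has sections $\xi_1,\xi_2,\dots$ forming an orthonormal basis in each fiber.
\end{enumerate}
\end{lem}

\begin{proof}
The positive multiples of $K_b-K_b$ are dense in $V_b$, and $K$ has sections through all its points. So, for each map $\xi\colon T\to V$, a partition of unity gives maps $\alpha,\beta\colon T\to K$ over $B$ and a gauge $t$ on $T$ with
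\begin{equation}\label{approx}
\|\xi-t(\alpha-\beta)\|<1/2.
\end{equation}

(a)$\Rightarrow$(b). On $Q$ put $u_s(x)_i=c_ix_i$ and $v_s(x)_i=1-c_i(1-x_i)$, where $c_i=\max\{0,1-is\}$.

(b)$\Rightarrow$(c). By Brouwer's theorem, (b) forces every $K_b$ to be infinite-dimensional. Apply \eqref{approx} to the identity of $V$. For a small gauge $s$ on $V$, the map $t(u_s\alpha-v_s\beta)$ is nowhere zero and within $1$ of the identity. So $V$ is flexible. Rescaling $\Phi$ shows that sections of a flexible field are uniformly approximated by nowhere zero sections.

By Lemma \ref{factor} with $\tau=\omega$, countably many sections of $K$ are dense in each fiber. List their differences as $\zeta_1,\zeta_2,\dots$, each infinitely often. Suppose $\xi_1,\dots,\xi_{n-1}$ are orthonormal. Their orthogonal complement is flexible by repeated use of Lemma \ref{cancel}. Choose a nowhere zero section of it within $1/n$ of the projection of $\zeta_n$, and normalize it to get $\xi_n$. The resulting sequence is a basis in each fiber.

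(c)$\Rightarrow$(a). The coordinates $\langle\cdot,\xi_i\rangle$, $i\le n$, map $K$ onto a set $K_n\subset B\times\R^n$. Its fibers are compact convex bodies, continuous in the Hausdorff metric. Let $\pi\colon K_{n+1}\to K_n$ be the projection.

We first find a homeomorphism $K_{n+1}\to K_n\times I$ over $B$ whose first coordinate is within a prescribed gauge on $B$ of $\pi$. Translate the centroids of the fibers of $K_{n+1}$ to $0$. For a gauge $c<1$ on $B$, put $K'=K_{n+1}\cap\pi^{-1}(cK_n)$. Since $cK_{n+1}\subset K'\subset K_{n+1}$, the radial homeomorphism $K_{n+1}\to K'$ multiplies vectors by factors in $[c,1]$. The set $cK_n$ lies in the fiberwise interior of $K_n$. So $K'$ is the region between two continuous functions $\phi_-<\phi_+$ on $cK_n$. Hence $K'\cong cK_n\times I\cong K_n\times I$, and we take $c$ close to $1$.

By induction we obtain homeomorphisms $h_n\colon K_n\to B\times I^n$ over $B$ and gauges $\delta_n\le1$ on $B$ with two properties, where $I^n$ has the maximum metric. First, points of a fiber of $K_n$ at distance at least $1/n$ have $h_n$-images at distance at least $\delta_n$. Second, the first $n$ coordinates of $h_{n+1}$ are within $2^{-n-3}\min_{i\le n}\delta_i$ of $h_n\pi$.

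The coordinatewise limit is a map $K\to B\times Q$ over $B$. It is injective and has dense image in each fiber. As $K\to B$ is perfect, it is a homeomorphism.
\end{proof}

\begin{lem}\label{split}
Let $f\colon X\to Y$ be an open surjection of complete spaces, $d\le1$ a compatible metric on $X$, and $\e$ a gauge on $Y$. Suppose that a map $\psi\colon X\to I$ fails to be $1/\e(y)$-Lipschitz on $F_y$ for every $y$. Then there are disjoint open sets $U,U'\subset X$ such that each $F_y$ contains $x\in U$ and $x'\in U'$ with $d(x,x')<\e(y)$.
\end{lem}

\begin{proof}
For $x,x'\in F_y$ put $g(x,x')=\psi(x)-\psi(x')-d(x,x')/\e(y)$. Apply Lemma \ref{choice} to the open set $\{g>0\}$ in $X\times_YX$. The mean of the two marginals is a choice map $y\mapsto\lambda_y$ for $f$, and $\iint g^+\,d\lambda_y\,d\lambda_y>0$. Let $k(y)$ be $10$ divided by this integral. Then $k$ is continuous and
$$m(y)=\iint\exp(k(y)g)\,d\lambda_y\,d\lambda_y\ge10.$$
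Define continuous functions on $X$ by
$$a(x)=\int e^{k(y)g(x,x')}d\lambda_y(x'),\qquad b(x)=\int e^{k(y)g(x',x)}d\lambda_y(x'),$$
where $y=f(x)$. Put $U=\{a>b\}$ and $U'=\{a<b\}$. Since $g(x'',x)+g(x,x')\le g(x'',x')$, we have $ab\le m$.

Fix $y$. The probability measure $m^{-1}e^{kg}\,\lambda_y\otimes\lambda_y$ has marginals $(a/m)\lambda_y$ and $(b/m)\lambda_y$. We have $a\le\sqrt m$ off $U$ and $b\le\sqrt m$ off $U'$. So the events $x\notin U$, $x'\notin U'$ and $g\le0$ have total probability at most $2/\sqrt m+1/m<1$. A pair outside these events is as required.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{B}.}
We may replace $d$ by $\min\{d,1\}$. Clearly (1) implies (2). Under (2), $f$ is an open surjection, and it is perfect because $X$ is closed in $\HP(f)^{-1}(Y)$. So assume from now on that $f$ is an open perfect surjection. Then $\HP(f)$ is soft by \cite{v} and perfect by Prokhorov's theorem.

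Take locally finite partitions of unity $(\phi^n_\alpha)_\alpha$ on $X$ with mesh tending to $0$. The map $\nu\mapsto(2^{-n}\nu(\phi_\alpha^n))_{n,\alpha}$ is a continuous affine injection of $\HP(X)$ into a Hilbert space $L$. Together with the perfect map $\HP(f)$ it embeds $\HP(X)$ in $\HP(Y)\times L$. Hence Lemma \ref{keller} applies to $\HP(f)$ and to its restriction $K\to Y$, where $K_y=\HP(F_y)$.

\smallskip
(2)$\Rightarrow$(3). Fix $\e$ and take sections $\xi_n$ as in Lemma \ref{keller}(c). By perfectness there is a gauge $\delta$ on $Y$ such that, for $\nu,\nu'\in K_y$,
$$\|\nu-\nu'\|\le3\delta(y)\quad\Longrightarrow\quad\hat d(\nu,\nu')<\e(y)/2.$$
Let $Y_n$ consist of those $y$ for which $\sum_{i\ge n}\langle\nu-\nu',\xi_i(y)\rangle^2<\delta(y)^2$ for all $\nu,\nu'\in K_y$. Again by perfectness, these sets are open and cover $Y$. Take a subordinate locally finite partition of unity $(\chi_n)$ and put $\xi=\sum\sqrt{\chi_n}\,\xi_n$. This is a unit section, and $|\langle\nu-\nu',\xi(y)\rangle|\le\delta(y)$ for $\nu,\nu'\in K_y$. Choose $\alpha,\beta,t$ for $\xi$ as in \eqref{approx}.

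Fix $y$. The Jordan decomposition gives $t(y)(\alpha(y)-\beta(y))=c(\nu-\nu')$, with $c>0$ and mutually singular $\nu,\nu'\in K_y$. Taking the inner product with $\xi(y)$, we get $c\delta(y)>\frac12$. Also $c\|\nu-\nu'\|<\frac32$. Thus $\|\nu-\nu'\|<3\delta(y)$, and so $\hat d(\nu,\nu')<\e(y)/2$. By singularity, some map $\psi\colon X\to I$ has $\nu(\psi)-\nu'(\psi)>\frac12$. By homogeneity,
$$\alpha(y)(\psi)-\beta(y)(\psi)>\hat d(\alpha(y),\beta(y))/\e(y).$$
This inequality is open in $y$ and convex in $\psi$. So a partition of unity on $Y$ gives one map $\psi$ that satisfies it for all $y$. This $\psi$ is not $1/\e(y)$-Lipschitz on any $F_y$, and Lemma \ref{split} gives (3).

\smallskip
(3)$\Rightarrow$(4). Suppose gauges $l_1,\dots,l_{n-1}$ on $Y$ have been chosen. Take $U,U'$ from (3) for $\e_n=4^{-n-1}/(n+\sum_{i<n}l_i)$. Since $f$ is open, there is a gauge $l_n$ so large that
$$\psi_n(x)=\min\{1,l_n(f(x))\,d(x,X\setminus U)\}$$
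takes the values $1$ and $0$ at some pair $x,x'\in F_y$ with $d(x,x')<\e_n(y)$, for each $y$. Put $\psi=\sum4^{-n}\psi_n$. At the $n$-th pair in $F_y$,
$$\psi(x)-\psi(x')\ge\tfrac23\,4^{-n}-d(x,x')\sum_{i<n}l_i(y)>n\,d(x,x').$$

\smallskip
(4)$\Rightarrow$(1). Composing $\psi$ with a diffeomorphism $\R\to(0,1)$, assume $0\le\psi\le1$. Apply Lemma \ref{split} to $f\times\operatorname{id}$ on $X\times(0,1]$, with $\e(y,s)=s$. Let $G$ consist of the points $(x,s)\in U$ for which some $x'\in F_{f(x)}$ has $(x',s)\in U'$ and $d(x,x')<s$. This set is open and maps onto $Y\times(0,1]$. Lemma \ref{choice} gives a closed set $C\subset G$ and a continuous family of measures $\lambda(y,s)$ carried by $F_y\cap C_s$, where $C_s=\{x:(x,s)\in C\}$.

For each $(x,s)$ the set $\{x'\in F_{f(x)}\setminus C_s:d(x,x')<s\}$ is non-empty. These sets form an open subset of $(X\times(0,1])\times_YX$. So Lemma \ref{choice} gives a continuous family of measures $\kappa(x,s)$ carried by them. Put
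$$u_s(\nu)=\int\kappa(x,s)\,d\nu(x),\qquad v_s(\nu)=(1-s)\nu+s\int\lambda(f(x),s)\,d\nu(x).$$
These maps are over $\HP(Y)$, jointly continuous, and within $s$ of the identity in $\hat d$. Moreover $u_s(\nu)(C_s)=0$ and $v_s(\nu)(C_s)\ge s$ for all $\nu$. So condition (b) of Lemma \ref{keller} holds. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C}.}
Sufficiency follows from the two theorems and is obvious in case (3). Let $\HP(f)$ be trivial. Then all $\HP(F_y)$ are homeomorphic to its fiber. If some $F_y$ is non-compact, that fiber is a Hilbert space \cite{br1}, and Theorem \ref{A} gives (1). If some $F_y$ is infinite and compact, the fiber is $Q$ by Keller's theorem, and Theorem \ref{B} gives (2).

Otherwise all $F_y$ have the same finite number $n$ of points. If $Y$ has two points $y\ne y'$, the fiber over $\frac12(\delta_y+\delta_{y'})$ has dimension $2(n-1)$, so $n=1$. Then $\HP(f)$, and hence $f$, is a homeomorphism. \qed

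\medskip
\noindent\textbf{Proof of Corollary \ref{D}.}
We use the following case of \cite[Theorem 1.1]{gv1}. Let $A_n$ be set-valued maps with closed graphs from a paracompact $C$-space to a Banach space. Suppose that maps of finite-dimensional cubes can be approximated by maps missing any given value $A_n(y)$. Then there is a continuous map $y\mapsto\phi_y$ with $\phi_y\notin\bigcup_nA_n(y)$.

In the Banach space $C^*(X)$ of bounded continuous functions, let $A_n(y)$ consist of the functions that are $n$-Lipschitz on $F_y$. The graphs are closed because $f$ is open. A map of a cube into $C^*(X)$ can be approximated by one whose values are Lipschitz on $F_y$. Since $F_y$ is an infinite compactum, some member of $C^*(X)$ is not Lipschitz on it. Adding a small multiple of that function moves the cube off $A_n(y)$. So the quoted theorem applies, and $\psi(x)=\phi_{f(x)}(x)$ satisfies Theorem \ref{B}(4). \qed

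\begin{thebibliography}{99}

\bibitem{b2} T. Banakh, \emph{Topology of probability measure spaces, II}, Mat. Stud. 5 (1995), 88--106; arXiv:1206.1727.

\bibitem{br1} T. Banakh and T. Radul, \emph{Topology of spaces of probability measures}, Sb. Math. 188 (1997), 973--995.

\bibitem{br2} T. Banakh and T. Radul, \emph{Geometry of mappings of probability measure spaces}, Mat. Stud. 11 (1999), 17--30.

\bibitem{bk} V. Bogachev and A. Kolesnikov, \emph{Open mappings of probability measures and the Skorokhod representation theorem}, Theory Probab. Appl. 46 (2002), 20--38.

\bibitem{chi} A. Chigogidze, \emph{Trivial bundles and near-homeomorphisms}, Fund. Math. 132 (1989), 89--98.

\bibitem{ch} M. Choban, \emph{Topological structure of subsets of topological groups and their quotient spaces}, Mat. Issled. 44 (1977), 117--163.

\bibitem{dd} J. Dixmier and A. Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France 91 (1963), 227--284.

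\bibitem{do} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

\bibitem{dr} A. Dranishnikov, \emph{A fibration that does not accept two disjoint many-valued sections}, Topology Appl. 35 (1990), 71--73.

\bibitem{f} V. Fedorchuk, \emph{Trivial bundles of spaces of probability measures}, Math. USSR-Sb. 57 (1987), 485--505.

\bibitem{g} V. Gutev, \emph{Trivial bundles of spaces of probability measures and countable-dimensionality}, Studia Math. 114 (1995), 1--11.

\bibitem{gv1} V. Gutev and V. Valov, \emph{Continuous selections and $C$-spaces}, Proc. Amer. Math. Soc. 130 (2002), 233--242.

\bibitem{gv2} V. Gutev and V. Valov, \emph{Open maps having the Bula property}, Fund. Math. 205 (2009), 91--104.

\bibitem{m1} E. Michael, \emph{Continuous selections I}, Ann. of Math. 63 (1956), 361--382.

\bibitem{m2} E. Michael, \emph{Selected selection theorems}, Amer. Math. Monthly 63 (1956), 233--238.

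\bibitem{s} K. Sakai, \emph{Topology of Infinite-Dimensional Manifolds}, Springer, 2020.

\bibitem{t1} H. Toru\'nczyk, \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974), 53--67.

\bibitem{t2} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.

\bibitem{tw} H. Toru\'nczyk and J. West, \emph{Fibrations and bundles with Hilbert cube manifold fibers}, Mem. Amer. Math. Soc. 80 (1989), no. 406.

\bibitem{v} V. Valov, \emph{Probability measures and Milyutin maps between metric spaces}, J. Math. Anal. Appl. 350 (2009), 723--730; arXiv:0801.1721.

\end{thebibliography}

\end{document}
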